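\documentclass[12pt]{article}
\usepackage[margin=25mm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\defin}{\medskip\noindent{\bf Definition. }}
\newcommand{\remark}{\medskip\noindent{\bf Remark. }}
\newcommand{\example}{\medskip\noindent{\bf Example. }}

\begin{document}

\title{Unavoidable multiplicities in degenerations\\ of Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be the intersection of two opposite Schubert varieties in the
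variety of complete flags in $\CC^n$. When one of the two defining flags is
moved onto the other, one subspace at a time, $Y$ breaks into Schubert
varieties. For Grassmannians, Vakil found an order of moves in which all
multiplicities equal one. We prove that for $n\ge36$ the flag variety has no
such order, even if each move may depend on $Y$ and on the component being
degenerated. For a suitable $Y$, every choice of moves leads to a
multiplicity exponential in $n$. The same holds in all classical types.
\end{abstract}

\section{Introduction}

Let $E$ be a complex vector space of dimension $n$ with two opposite complete
flags $F_\bullet$ and $M_\bullet$.

A Richardson variety is the intersection of a Schubert variety for
$F_\bullet$ with a Schubert variety for $M_\bullet$. Its class is a product
of two Schubert classes. One can compute this product by moving $M_\bullet$
onto $F_\bullet$ in $\binom n2$ steps, each of which changes one subspace of
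$M_\bullet$, and following the irreducible components of the successive
limits. We study the multiplicities of these components.

For Grassmannians, Vakil \cite{V1} found an order of the steps for which all
multiplicities equal one. This is his geometric Littlewood--Richardson rule.
The absence of multiplicities is what allowed him to prove in \cite{V2} that
Schubert problems on Grassmannians can have all their solutions real, and
that they are transverse in every characteristic. He conjectured that the
rule, with its multiplicities one, extends to the complete flag variety
$\Fl(E)$, and the conjecture was verified for $n\le5$ (Conjecture~4.9 and
Proposition~4.10 in the arXiv version of \cite{V1}). Coskun \cite{C} obtained
a geometric rule for two-step flag varieties by using degenerations that
depend on the variety at hand. (Accounts of both methods are given in the
survey \cite{CV}; see also the lectures \cite{Kn}.)

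So the question for $\Fl(E)$ goes beyond one particular order: can the steps
be chosen \emph{in some way} so that no multiplicities occur? We give the
choice complete freedom. It may depend on the Richardson variety, and it may
be made anew for each component at each step.

In this paper we answer this question in the negative. For every $k\ge2$ and
every $n\ge10k+16$, we construct one Richardson variety in $\Fl(E)$ for which
every choice of steps produces a component of multiplicity at least the
Catalan number $C_k=\frac1{k+1}\binom{2k}{k}$ (Theorem~\ref{main} and
Corollary~\ref{levi}). The failure of Vakil's conjecture for $n\ge36$ is the
special case of his order. We do not treat procedures in which both flags
move, or in which several subspaces of $M_\bullet$ move at once.

Like Vakil's proof, ours parametrizes components by towers of Grassmann
bundles of Bott--Samelson type. We follow only one component at each step.
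Its parameter space varies smoothly whichever step is made, and a
multiplicity appears when the parametrization stops being birational. The
tower has two halves, dual to each other, and every order eventually causes
this to happen in one of them.

\section{Description of degenerations}

\subsection{Notation}

Fix a basis $e_1,\dots,e_n$ of $E$. For $w\in S_n$, let $M^w$ be the flag
with $M^w_i=\langle e_{w(1)},\dots,e_{w(i)}\rangle$. Set
$F_\bullet=M^{\mathrm{id}}$. The opposite flag is $M^{w_0}$, where $w_0$ is
the longest permutation. A nonempty intersection of a Schubert cell for
$F_\bullet$ with a Schubert cell for $M^{w_0}$ is irreducible, and its closure
is a Richardson variety \cite[Sec.~1.3]{B}.

We say that a morphism from an irreducible variety \emph{has degree $d$} if it
is generically finite of degree $d$ onto the closure of its image. Since the
ground field is $\CC$, a generically injective morphism has degree one.

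\subsection{Degeneration trees}\label{trees}

Let $l$ be a descent of $w$, that is, $w(l)>w(l+1)$, and let $s_l=(l,l+1)$.
For $t\in\CC$, let $g_t$ be the automorphism of $E$ that sends $e_{w(l)}$ to
$e_{w(l)}+te_{w(l+1)}$ and fixes the other basis vectors. It preserves
$F_\bullet$. The flags $g_tM^w$ differ only in their $l$th subspace, and they
tend to $M^{ws_l}$ as $t\to\infty$.

For an irreducible subvariety $Y\subset\Fl(E)$, let
$\cY\subset\Fl(E)\times\PP^1$ be the closure of
$\bigcup_{t\in\CC}g_tY\times\{t\}$. The cycle of the scheme-theoretic fiber
$\cY_\infty$ is denoted by $\lim g_tY$. This is one step of Vakil's
degeneration, written as a geometric shift in the sense of Knutson \cite{Kn}.

\defin A \emph{degeneration tree} of a Richardson variety $Y$ is a rooted
tree obtained as follows. Its root is $(Y,w_0)$. At each vertex $(Y',w)$ with
$w\ne\mathrm{id}$, an arbitrary descent $l$ of $w$ is chosen. The children of
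this vertex are the pairs $(Y'',ws_l)$, where $Y''$ runs over the components
of $\lim g_tY'$. The \emph{multiplicity} of the corresponding edge is the
coefficient of $Y''$ in this cycle.

\medskip
A reduced word for $w_0$ prescribes the same descent at all vertices of a
given depth, and Vakil's order is one such word. In a general degeneration
tree the choices at different vertices are unrelated.

\subsection{Induced flags}

Let $M$ be any complete flag in $E$, and let $X\subset X'$ be subspaces. After
repetitions are removed, the subspaces
$$
I_i=X+(X'\cap M_i),\qquad 0\le i\le n,
$$
form a complete flag between $X$ and $X'$, the \emph{induced flag}. Its member
of dimension $\dim X+d$ is denoted by $[X,X']_d$. The indices $i$ with
$I_i\ne I_{i-1}$ are the \emph{positions} of $X'/X$. They form a set
$\pos(X'/X)$. Put
$$
h_i=\dim I_i/X=\dim(X'\cap M_i)-\dim(X\cap M_i).
$$
This formula shows that $\pos(X'/X)=\pos(X')\setminus\pos(X)$.

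\begin{lemma}\label{induced}
Let $X\subset X''\subset X'$ and $\dim X''/X=d$.
\begin{enumerate}
\item[(a)] If $X''=[X,X']_d$, then
$\dim(X''\cap M_i)=\dim(X\cap M_i)+\min(d,h_i)$, and $\pos(X''/X)$ consists
of the $d$ smallest positions of $X'/X$.
\item[(b)] We always have
$\dim(X''\cap M_i)\ge\dim(X\cap M_i)+\max(0,\,h_i-\dim X'/X'')$. For general
$X''$ equality holds for all $i$, and $\pos(X''/X)$ consists of the $d$
largest positions of $X'/X$.
\item[(c)] For any $X''$ and $e$, the dimension of $(X''\cap[X,X']_e)/X$ is
the number of positions of $X''/X$ among the $e$ smallest positions of
$X'/X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the modular law, $X''\cap I_i=X+(X''\cap M_i)$. Hence
$$
\dim(X''\cap M_i)=\dim(X\cap M_i)+\dim\,(X''\cap I_i)/X,
$$
and all three assertions follow.
\end{proof}

\subsection{An auxiliary Schubert variety}\label{aux}

From now on we fix $k\ge2$ and set
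$$
p=4k+1,\qquad a=k+5,\qquad r=p+a+2=5k+8,\qquad q=r-5.
$$
Let $D=\{5,7,\dots,p+2\}$. This set has $2k$ elements.

Let $Q$ be a vector space of dimension $q$. For a partial flag
$N_2\subset N_3\subset\dots\subset N_q=Q$ and a complete flag $W$ in $Q$,
both indexed by dimension, consider the conditions
\begin{equation}\label{cond}
N_2\subset W_{q-2},\qquad N_m\cap W_{q-m}\ne0\quad\text{for all }m\in D.
\end{equation}
They are the essential rank conditions, in the sense of Fulton \cite{F1}, of
the involution
$$
\pi=(1,3)(2,4)\prod_{m\in D}(m,m+1)\in S_q,
$$
which has length $2k+4$. Thus they define the Schubert variety of $\pi$ in
either flag when the other one is fixed. We need two standard consequences.

\begin{enumerate}
\item[(S1)] Fix $N_\bullet$. The flags $W$ satisfying \eqref{cond} form an
irreducible variety. Its general point is obtained as follows. Take general
linear forms $y_1,\dots,y_q$ on $Q$, subject to $y_i|_{N_{i-1}}=0$ for
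$i\ge3$, and let $W_{q-i}$ be the common kernel of
$y_{\pi(1)},\dots,y_{\pi(i)}$.

\item[(S2)] Fix $W$. The partial flags $(N_2,(N_m)_{m\in D})$ satisfying
\eqref{cond} form a Schubert variety of class
$$
c_2(\cN_2^*)^2\prod_{m\in D}c_1(\cN_m^*),
$$
where the $\cN_m$ are the tautological bundles.
\end{enumerate}

The first is the usual parametrization of a Schubert cell. The second holds
because the Schubert polynomial of $\pi$ is
$x_1^2x_2^2\prod_{m\in D}(x_1+\dots+x_m)$; see \cite{F1} and
\cite[(4.6)]{Mac}.

\section{Towers of subspaces}

Until Corollary~\ref{levi}, we take $n=2r=10k+16$ and write $F=F_r$.

\subsection{Construction}\label{construction}

Let $M$ be any complete flag in $E$. A \emph{tower} for $M$ is a collection
of five subspaces $(T,S,V,N,N')$, chosen successively as follows:
$$
\begin{array}{rcccll}
0&\subset&T&\subset&[0,F]_{p+2},&\quad\dim T=p;\\[2pt]
{}[F,E]_a&\subset&S&\subset&E,&\quad\dim S=n-p;\\[2pt]
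{}[T,S]_a&\subset&V&\subset&[T,S]_{a+4},&\quad\dim V=r;\\[2pt]
K:=[V,E]_2&\subset&N&\subset&P:=[S,E]_2,&\quad\dim N=r+7;\\[2pt]
P':=[0,T]_{p-2}&\subset&N'&\subset&K':=[0,V]_{r-2},&\quad\dim N'=r-7.
\end{array}
$$
Here $T\subset F\subset S$ and $\dim S/T=2a+4$. We do have $K\subset P$:
since $K=V+M_i$ for some $i$, the space $S+K=S+M_i$ is a member of the flag
induced between $S$ and $E$, and $\dim(S+K)/S\le2$.

The construction is self-dual. Replace $E$, $F$, $M_i$ by $E^*$, $F^\perp$,
$M_{n-i}^\perp$. Then induced flags go to induced flags, and a tower
$(T,S,V,N,N')$ goes to the tower
$(S^\perp,T^\perp,V^\perp,N'^\perp,N^\perp)$. In particular, $P'\subset K'$.

\defin A tower is \emph{regular} if each of the five choices gives equality
in Lemma~\ref{induced}(b) for all $i$, and if $N+S=P$ and $N'\cap T=P'$.

\medskip
An induced flag depends algebraically on $X\subset X'$ as long as the
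dimensions of all $X\cap M_i$ and $X'\cap M_i$ are constant. So the variety
$\cT(M)$ of regular towers is obtained by repeatedly taking a dense open
subset of a Grassmann bundle. It is irreducible, of dimension
\begin{equation}\label{dimT}
2p+2p+4+5(k+2)+5(k+2).
\end{equation}

For a regular tower, put
$$
A=N\cap S,\qquad A'=N'+T.
$$
Then $A'\subset V\subset A$, with dimensions $r-5$, $r$, $r+5$. The space
$Q=E/A$ has dimension $q$ and carries the partial flag
$$
N_m=[N,E]_{m-2}/A,\qquad 2\le m\le q.
$$
Note that $N_2=N/A$ and $\dim S/A=k+2$.

\defin Let $Z(M)$ be the variety of pairs consisting of a regular tower and a
flag $U\in\Fl(E)$ such that:
\begin{itemize}
\item $U_{r-5}=A'$, $U_r=V$, and $U_{r+5}=A$;
\item the flag $W_i=U_{r+5+i}/A$ in $Q$ satisfies \eqref{cond};
\item the flag of annihilators of $U$ satisfies the same condition with
respect to the dual tower.
\end{itemize}
Let $\psi_M\colon Z(M)\to\Fl(E)$ be the projection, and let $Y(M)$ be the
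closure of its image.

\medskip
The second condition involves only the members of $U$ containing $A$, and the
third involves only those contained in $A'$. By (S1), $Z(M)$ is a locally
trivial bundle over $\cT(M)$ with irreducible fiber. So it is irreducible, and
its dimension does not depend on $M$. The construction uses only $F$ and $M$.
Hence $gY(M)=Y(gM)$ for every automorphism $g$ of $E$ preserving $F$.

\subsection{Limits of towers}

\begin{prop}\label{step}
Let $l$ be a descent of $w$, and let $M=M^w$ and $M'=M^{ws_l}$. Suppose that
$\psi_M$ has degree one and that $\psi_{M'}$ has degree $d$. Then $Y(M')$ is a
component of $\lim g_tY(M)$, with multiplicity at least $d$.
\end{prop}

\begin{proof}
Put $M(t)=g_tM$ for $t\in\CC$, and $M(\infty)=M'$. For $i\ne l$, the subspace
$M_i(t)=M_i$ does not depend on $t$. We shall construct the towers for all
$M(t)$ at once.

Suppose we have a variety $\cT$ with a smooth surjective morphism to $\PP^1$
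whose fibers are irreducible. Call a subbundle $X$ of the trivial bundle with
fiber $E$ on $\cT$ \emph{uniform} if $\dim(X\cap M_i)$ is constant on $\cT$
for each $i\ne l$. We start with $\cT=\PP^1$ and the uniform bundles $0$, $F$,
$E$. Let $X\subset X'$ be uniform. The construction of towers uses two
operations.

\emph{Taking a member of the induced flag.} The spaces
$I_i=X+(X'\cap M_i(t))$ with $i\ne l$ have constant dimension, so they form
subbundles. If $\dim I_{l+1}/I_{l-1}\le1$, they already give the whole induced
flag. If $\dim I_{l+1}/I_{l-1}=2$, then from $i=l-1$ to $i=l+1$ the dimension
of $X'\cap M_i$ grows by two, while that of $X\cap M_i$ does not change. In
this case $X'\cap M_l(t)$ and $X\cap M_l(t)$ have constant dimension, and
$I_l$ is a subbundle too. So in both cases all members of the induced flag are
subbundles. They are uniform by Lemma~\ref{induced}(a).

\emph{Choosing a subspace $X''$ between $X$ and $X'$.} Pass to the Grassmann
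bundle over $\cT$ that parametrizes $X''$. For $i\ne l$, the lower bound in
Lemma~\ref{induced}(b) is constant. Hence the locus where it is attained for
all $i\ne l$ is open, and this locus meets every fiber of the Grassmann
bundle. Replace $\cT$ by it. Then $X''$ is uniform.

After all five choices, impose the open conditions $N+S=P$ and $N'\cap T=P'$.
Now $A$, $A'$, the $N_m$, and their duals are vector bundles. Adding the flag
$U$, we get an irreducible variety $\cZ$ over $\PP^1$ and a morphism
$\psi\colon\cZ\to\Fl(E)\times\PP^1$. Every fiber $\cZ_t$, including
$\cZ_\infty$, contains $Z(M(t))$ as a dense open subset, and $\psi$ restricts
to $\psi_{M(t)}$ there.

For finite $t$, the map $\psi_{M(t)}$ is the translate of $\psi_M$ by $g_t$.
So $\psi$ is a birational morphism to the total space $\cY$ of the family
$g_tY(M)$. Embed $\cZ$ as a dense open subset in a variety $\bar\cZ$ proper
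over $\cY$. By the projection formula \cite[Prop.~2.3(c)]{F2}, the cycle
$[\cY_\infty]$ is the direct image of the effective cycle $[\bar\cZ_\infty]$.
The closure of $\cZ_\infty$ is a component of the latter, and its direct image
is $d\,[Y(M')]$.
\end{proof}

\subsection{Combinatorial description}

For a flag $M$, call the positions of $F$ \emph{black} and the positions of
$E/F$ \emph{white}. Denote them by
$$
b_1<\dots<b_r\qquad\text{and}\qquad c_1<\dots<c_r,
$$
respectively. For $M^{w_0}$ all white positions precede all black ones, and for
$M^{\mathrm{id}}$ it is the other way around. A step from $M^w$ to $M^{ws_l}$
either preserves the coloring or interchanges a white position with the black
one following it. Duality reverses the order and exchanges the colors.

We shall keep track of two inequalities, dual to each other:
\begin{equation}\label{ineq}
b_2>c_{a+1},\qquad c_{r-1}<b_{p+2}.
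\end{equation}

\defin A flag $M$ is \emph{admissible} if it satisfies the weaker
inequalities $b_2>c_a$ and $c_{r-1}<b_{p+3}$. This condition is self-dual.

\begin{lemma}\label{positions}
For a regular tower for an admissible flag, put $R_m=[V,E]_m$, so that
$K=R_2$. Then:
\begin{enumerate}
\item[(i)] $V+F$ has codimension at most $3$ in $S$;
\item[(ii)] $\dim(S\cap R_{p+2})/V=2$, and $S+R_{p+2}=E$;
\item[(iii)] $K\subset S$ if and only if $b_2<c_{a+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{induced}(a) and (b),
$$
\pos(T)=\{b_3,\dots,b_{p+2}\},\qquad \pos(E/S)=\{c_{a+1},\dots,c_{r-2}\}.
$$
So $\pos(S/T)$ consists of
$$
c_1,\dots,c_a,\quad c_{r-1},c_r,\quad b_1,b_2,\quad b_{p+3},\dots,b_r.
$$
Write these numbers in increasing order as $z_1<\dots<z_{2a+4}$. By the same
lemma,
$$
\pos(V/T)=\{z_1,\dots,z_a,z_{a+3},z_{a+4}\},\qquad
\pos(S/V)=\{z_{a+1},z_{a+2},z_{a+5},\dots,z_{2a+4}\}.
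$$

(i) The $a+3$ positions $c_1,\dots,c_a,c_{r-1},b_1,b_2$ precede $b_{p+3}$.
Hence at most three of $z_1,\dots,z_{a+4}$ are black. Since
$V\subset[T,S]_{a+4}$, Lemma~\ref{induced}(c) gives $\dim(V\cap F)/T\le3$.
This dimension is the codimension of $V+F$ in $S$, because
$\dim V+\dim F=\dim S+\dim T$.

(ii) The only positions of $S/T$ that can precede $c_{r-2}$ are
$c_1,\dots,c_a,b_1,b_2$. So $z_{a+5}>c_{r-2}$. Therefore the $p+2$ smallest
positions of $E/V$ are $z_{a+1}$, $z_{a+2}$, and the $p$ positions of $E/S$.
The first assertion follows from Lemma~\ref{induced}(c), and the second by
counting dimensions.

(iii) By Lemma~\ref{induced}(c), $K\subset S$ if and only if
$z_{a+2}<c_{a+1}$. In view of the list in (ii), this means that $b_1$ and
$b_2$ both precede $c_{a+1}$.
\end{proof}

\section{Degrees of the parametrizations}

\begin{prop}\label{degree}
Let $M$ be admissible. Then $\psi_M$ has degree $C_k^{\,\nu}$, where
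$\nu\in\{0,1,2\}$ is the number of inequalities in \eqref{ineq} that fail for
$M$.
\end{prop}

\begin{proof}
Fix the first three members $T,S,V$ of a regular tower, and put
$$
j=\dim(K\cap S)/V\in\{0,1,2\}.
$$
For every $N$ we have $A\cap K=S\cap K$, so $\dim(A+K)/A=2-j$. Conversely, let
$A$ be any subspace of dimension $r+5$ with $K\cap S\subset A\subset S$. The
subspaces $N$ of dimension $r+7$ with
\begin{equation}\label{fiber}
A+K\subset N\subset P
\end{equation}
form a Grassmannian, and a general one satisfies $N+S=P$ and $N\cap S=A$.

Thus, for general $N$, the space $A/V$ is a general $5$-dimensional subspace
of $S/V$ containing a fixed subspace of dimension $j\le2$. By
Lemma~\ref{positions}(i), $A+F=S$. Dually, $A'\cap F=T$. So on a dense open
subset of $Z(M)$ the flag $U$ determines $T$, $S$ and $V$.

Once $T,S,V$ are fixed, $N$ and $N'$ are chosen independently. Hence the
degree of $\psi_M$ is the product of the degree of the map
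$$
\varphi\colon(N,W)\mapsto(A,W)
$$
and the degree of its dual. Here $W$ runs over the flags in $Q=E/A$ satisfying
\eqref{cond}. By Lemma~\ref{positions}(iii) and duality, it suffices to show
that $\varphi$ has degree one for $j\le1$ and degree $C_k$ for $j=2$.

By Lemma~\ref{positions}(ii), $(P\cap R_{p+2})/K$ is a plane in the space
$P/K$ of dimension $k+7$. Since $\dim N/K=5$, we may restrict ourselves to the
dense open set where $N\cap R_{p+2}=K$. On this set,
\begin{equation}\label{Nm}
N_m=N_2+\bar R_m\qquad\text{for }2\le m\le p+2,
\end{equation}
where a bar denotes the image in $Q$. Three cases may occur.

\medskip
\emph{Case $j=0$.} By \eqref{fiber}, $N=A+K$. So $\varphi$ is injective.

\medskip
\emph{Case $j=1$.} Now $\bar R_2$ is a line in $N_2$. By \eqref{Nm},
$\bar R_m$ is a hyperplane in $N_m$ for $2\le m\le p+2$. Fix $N$ and take a
general $W$, given by forms $y_i$ as in (S1). We claim that:
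\begin{enumerate}
\item[(1)] for each $m\in D$, the forms $y_1,\dots,y_{m-1}$ have no common
nonzero root in $\bar R_m$;
\item[(2)] the common kernel in $\bar P$ of $y_3$, $y_4$, and the $y_{m+1}$
with $m\in D$ is $N_2$.
\end{enumerate}
These conditions are open in the vector space of tuples $(y_i)$ with
$y_i|_{N_{i-1}}=0$ for $i\ge3$. So it is enough to satisfy each of them
separately.

For (1), take a vector of $N_m$ outside $\bar R_m\cup N_{m-1}$. The forms
$y_1,\dots,y_{m-1}$ can be chosen so that their common kernel in $N_m$ is
spanned by this vector.

For (2), the space $\bar P\cap N_{p+2}$ is the image of $N+(P\cap R_{p+2})$,
so it has dimension $4$. Its codimension in $\bar P$ is $k$. Choose the $2k$
forms $y_{m+1}$ so that they vanish on $N_{p+2}$ and cut out
$\bar P\cap N_{p+2}$ in $\bar P$. The span of $y_3$ and $y_4$ can be any plane
in $N_2^\perp$. Choose it so that it cuts out $N_2$ in $\bar P\cap N_{p+2}$.
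This proves the claim.

Suppose that $(\tilde N,W)$ is another point with the same image $(A,W)$.
Write $\tilde N_2=\bar R_2+\langle v\rangle$. By \eqref{Nm},
$\tilde N_m=\bar R_m+\langle v\rangle$ for $m\in D$. The first condition in
\eqref{cond} gives $y_3(v)=y_4(v)=0$. For $m\in D$, the second gives a nonzero
vector $x+\lambda v$, with $x\in\bar R_m$, on which $y_1,\dots,y_{m-1}$ and
$y_{m+1}$ vanish. By (1), $\lambda\ne0$. Since $y_{m+1}$ vanishes on
$N_m\supset\bar R_m$, we get $y_{m+1}(v)=0$. Finally $v\in\bar P$, so (2)
implies $v\in N_2$. Hence $\tilde N=N$, and $\varphi$ has degree one.

\medskip
\emph{Case $j=2$.} Now $K\subset A$. Fix a general $A$. By \eqref{fiber},
$N_2$ runs over a dense open subset of $\Gr(2,\bar P)$, which has dimension
$2k+4$. By Lemma~\ref{positions}(ii), $S\cap R_{p+2}=K$. So for
$2\le m\le p+2$ the space $\bar R_m$ has dimension $m-2$ and meets $\bar S$
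trivially. In particular, $P=S+R_4$ and
$$
\bar P=\bar S\oplus\bar R_4.
$$
Projection along $\bar R_4$ defines a rational map
$\Gr(2,\bar P)\dashrightarrow\Gr(2,\bar S)$, $N_2\mapsto G$. By \eqref{Nm},
$$
N_m=\bar R_m\oplus G\qquad\text{for }m\in D.
$$
Let $\Gamma\subset\Gr(2,\bar P)\times\Gr(2,\bar S)$ be the closure of the
graph of this map. The last formula embeds $\Gamma$ in the variety of partial
flags $(N_2,(N_m)_{m\in D})$ in $Q$.

The Schubert variety in (S2) has codimension $2k+4=\dim\Gamma$. By Kleiman's
transversality theorem \cite{Kl}, for general $W\in\Fl(Q)$ it meets $\Gamma$
in finitely many reduced points, all lying in any prescribed dense open subset
of $\Gamma$. Their number is
$$
\int_\Gamma c_2(\cN_2^*)^2\,h^{2k},
$$
where $h$ is the Pl\"ucker class of $\Gr(2,\bar S)$. Indeed,
$c_1(\cN_m^*)=h$ on $\Gamma$ for every $m\in D$.

The class $c_2(\cN_2^*)^2$ is represented by the locus where $N_2$ lies in a
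fixed complement to $\bar R_4$ in $\bar P$. The projection along $\bar R_4$ is
regular near this locus and maps it isomorphically onto $\Gr(2,\bar S)$. So
the integral is the Pl\"ucker degree of $\Gr(2,k+2)$, which is $C_k$. Thus a
general pair $(A,W)$ has exactly $C_k$ preimages under $\varphi$.
\end{proof}

\example For $k=2$ we have $n=36$, $q=13$, and $D=\{5,7,9,11\}$. In the case
$j=2$, the condition $N_2\subset W_{11}$ identifies the possible planes $N_2$
with the lines in $\PP(\bar S)=\PP^3$. Each of the other four conditions in
\eqref{cond} says that this line meets a given line. The two preimages are the
two transversals to four lines.

\section{Multiplicities in degeneration trees}

It remains to identify the variety attached to the opposite flag.

\begin{prop}\label{richardson}
The variety $Y(M^{w_0})$ is a Richardson variety.
\end{prop}

\begin{proof}
Let $M=M^{w_0}$, so that $c_i=i$ and $b_i=r+i$. Let $\Delta$ be the variety of
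triples $A'\subset V\subset A$ of dimensions $r-5$, $r$, $r+5$ such that
$$
M_a\subset V\subset M_{n-a},\qquad\dim(V\cap F)=p,\qquad
V\cap F\subset A',\qquad A\subset V+F.
$$
Here $V/M_a$ is a subspace of dimension $p+2$ in $M_{n-a}/M_a$, a space of
dimension $2p+4$. It meets the image of $F\cap M_{n-a}$, of dimension $p+2$,
in dimension $p$. Such $V$ form an irreducible variety of dimension $4p+4$.
Hence $\Delta$ is irreducible, and its dimension is \eqref{dimT}.

Consider a general tower for $M$. By the proof of Lemma~\ref{positions},
$$
\pos(V)=\{1,\dots,a\}\cup\{r+1,\dots,n-a\}.
$$
So $M_a\subset V\subset M_{n-a}$. We also have $F\cap[T,S]_a=T$. In the
$4$-dimensional space $[T,S]_{a+4}/[T,S]_a$, the subspace $F$ cuts out a plane,
and $V$ gives a general plane. Hence $V\cap F=T$ and $V+F=S$, so the triple
$(A',V,A)$ lies in $\Delta$.

The two smallest positions of $E/V$ are $a+1$ and $a+2$, and they belong to
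$E/S$. So $K\cap S=V$ and $N=A+K$. It follows that the $N_m$ are members of
the flag induced by $M$ on $E/A$. The dual statements hold for $N'$. In
particular, the triple determines the tower. By the equality of dimensions,
the triples coming from these towers include a dense open subset
$\Delta^\circ$ of $\Delta$.

Let $Y^\sharp$ be the set of flags $U$ with the following properties:
\begin{itemize}
\item $(U_{r-5},U_r,U_{r+5})\in\Delta$;
\item the flags induced by $M$ and by $U$ on $E/U_{r+5}$ satisfy \eqref{cond};
\item the dual of the preceding condition holds.
\end{itemize}
We have shown that the part of $Y^\sharp$ lying over $\Delta^\circ$ is a dense
subset of $Y(M)$.

Membership in $Y^\sharp$ depends only on the numbers $\dim(U_i\cap F)$ and
$\dim(U_i\cap M_{i'})$. So $Y^\sharp$ is a union of intersections of a Schubert
cell for $F_\bullet$ with a Schubert cell for $M$. Let $\Omega$ be the one
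that contains a general point of $Y(M)$. Then $Y(M)\subset\bar\Omega$.
Conversely, the part of $\Omega$ lying over $\Delta^\circ$ is nonempty, open
in $\Omega$, and contained in $Y(M)$. Since $\Omega$ is irreducible,
$Y(M)=\bar\Omega$.
\end{proof}

Propositions~\ref{step}, \ref{degree} and \ref{richardson} together give our
main result.

\begin{theorem}\label{main}
Let $k\ge2$ and $n=10k+16$. Every degeneration tree of the Richardson variety
$Y(M^{w_0})\subset\Fl(E)$ has an edge of multiplicity at least
$$
C_k=\frac1{k+1}\binom{2k}{k}.
$$
\end{theorem}

\begin{proof}
Both inequalities \eqref{ineq} hold for $M^{w_0}$. Among the vertices of the
tree that have the form $(Y(M^w),w)$ with $M^w$ satisfying both inequalities,
take one of maximal depth. The inequalities fail for $M^{\mathrm{id}}$, so
$w\ne\mathrm{id}$. Let $l$ be the descent chosen at this vertex, and let
$M'=M^{ws_l}$.

The step from $M^w$ to $M'$ changes the relative order of at most one pair
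$(b_i,c_{i'})$. To violate $b_2>c_a$, the position $b_2$ would have to pass
both $c_{a+1}$ and $c_a$. The same applies to the dual inequality. Hence $M'$
is admissible.

By Proposition~\ref{degree}, $\psi_{M^w}$ has degree one, and $\psi_{M'}$ has
degree $C_k^{\,\nu}$, where $\nu$ is the number of inequalities \eqref{ineq}
that fail for $M'$. By Proposition~\ref{step}, $(Y(M'),ws_l)$ is a child of
our vertex, and the edge leading to it has multiplicity at least
$C_k^{\,\nu}$. By the maximality of the depth, $\nu\ge1$.
\end{proof}

Degeneration trees make sense in the flag variety $G/B$ of any connected
reductive group. Given an element $w$ of the Weyl group and a simple root
$\alpha$ with $ws_\alpha<w$, one takes for $g_t$ the root subgroup of the
positive root $\beta=-w(\alpha)$. For $\mathrm{GL}(E)$ this is the definition
of Sec.~\ref{trees}.

\begin{corollary}\label{levi}
Let $k\ge2$. Suppose that the Dynkin diagram of $G$ contains a subdiagram of
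type $A_{10k+15}$. Then $G/B$ contains a Richardson variety all of whose
degeneration trees have an edge of multiplicity at least $C_k$. In particular,
this holds for $\Fl(\CC^n)$ whenever $n\ge10k+16$.
\end{corollary}

\begin{proof}
Let $P_J$ be the standard parabolic subgroup of the subdiagram, with root
system $\Phi_J$ and Weyl group $W_J$. Then $P_J/B\cong\Fl(\CC^{10k+16})$, and
the Richardson varieties of $P_J/B$ are Richardson varieties of $G/B$. Take the
one given by Theorem~\ref{main}.

For any $w$, the positive roots $\gamma\in\Phi_J$ with $w^{-1}(\gamma)<0$ form
the inversion set of an element $w_J\in W_J$. A step removes one root $\beta$
from the inversion set of $w$. If $\beta\notin\Phi_J$, then $w_J$ does not
change, and $g_t$ lies in the unipotent radical of $P_J$, which acts trivially
on $P_J/B$. If $\beta\in\Phi_J$, then $\beta$ is removed from the inversion
set of $w_J$, so we get a step for $P_J/B$ with the same $g_t$. After its
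trivial steps are contracted, a degeneration tree in $G/B$ is therefore a
degeneration tree in $P_J/B$, and Theorem~\ref{main} applies.
\end{proof}

\remark Taking $k=\lfloor(n-16)/10\rfloor$, we obtain an unavoidable
multiplicity of size at least $2^{n/5-O(\log n)}$ in $\Fl(\CC^n)$, and also in
the flag varieties of types $B_n$, $C_n$ and $D_n$.

\noindent{\bf Keywords:} flag variety, Richardson variety, geometric
Littlewood--Richardson rule, degeneration

\end{document}
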